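# Syzygies of bricks and rational points outside the g-vector fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finite-dimensional algebra over an algebraically closed field. Assume that only finitely many indecomposable modules occur as direct summands of first syzygies of bricks, or of first cosyzygies of bricks. We prove that rational points are dense in the complement of the g-vector fan of $A$. Consequently, Demonet's conjecture and the second brick-Brauer–Thrall conjecture hold for $A$. The assumption concerns only bricks and places no restriction on the representation type, the global dimension or the quiver of $A$. We deduce these results from a statement about arbitrary algebras. The two conjectures are not settled in general.

## 1. Introduction

Let $k$ be an algebraically closed field and let $A$ be a finite-dimensional $k$-algebra with $r$ simple modules. All modules are finite-dimensional. A *brick* is a module $B$ with $\operatorname{End}(B)=k$, and $A$ is *brick-finite* if it has finitely many bricks up to isomorphism. This paper asks when an infinite supply of bricks forces infinitely many of them to have the same dimension.

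### 1.1. Bricks and the g-vector fan

The two-term presilting complexes of $A$ span a simplicial fan in
$$V=K_0(\operatorname{proj}A)\otimes\mathbb R,$$
called the *g-vector fan* [AIR, DIJ]. A vector is *rigid* if it lies in this fan. By [DIJ] and [As, Theorem 4.7], $A$ is brick-finite if and only if every vector of $V$ is rigid.

The first conjecture below goes back to Demonet. The second is due to Mousavand and, independently, to Schroll and Treffinger. See [Pf] for the relations between them.

**Demonet's conjecture.** If every rational vector of $V$ is rigid, then $A$ is brick-finite.

**Second brick-Brauer–Thrall conjecture.** If $A$ is brick-infinite, then it has infinitely many non-isomorphic bricks of the same dimension.

An algebra with a non-rigid rational vector is called *E-infinite*. Mousavand and Paquette [MP2] recently proved that every E-infinite algebra has infinitely many bricks of one dimension. Thus the first conjecture implies the second, and the remaining problem is to exclude a fan which misses only irrational rays. They also showed that a brick-infinite algebra has infinitely many bricks which are not $\tau$-rigid [MP1]. These two papers are the closest to the present one.

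### 1.2. Main results

For a module $B$, let $\Omega B$ be the kernel of its projective cover and let $\Omega^{-1}B$ be the cokernel of its injective envelope. Let $K_0^{\oplus}(A)$ be the free abelian group on the isomorphism classes of indecomposable modules. Every module has a class in this group by the Krull–Schmidt theorem.

**Theorem 1.** *Suppose that the classes of the modules $\Omega B$, where $B$ runs over all bricks, span a subgroup of finite rank in $K_0^\oplus(A)$, or that the same holds for the modules $\Omega^{-1}B$. Then:*

1. *Every non-rigid vector of $V$ is a limit of non-rigid rational vectors.*
2. *Demonet's conjecture and the second brick-Brauer–Thrall conjecture hold for $A$.*

The assumption is satisfied if the syzygies of bricks involve finitely many indecomposable summands, with arbitrary multiplicities. It is unaffected by discarding finitely many bricks.

Theorem 1 follows from a result which holds for every algebra. For modules $C,B$, write $\hom$ and $\operatorname{ext}^1$ for the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$, and set
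$$e(C,B)=\operatorname{ext}^1(C,B)-\hom(C,B).$$

**Theorem 2.** *Let $A$ be arbitrary. Suppose that some non-rigid vector of $V$ is not a limit of non-rigid rational vectors. Then for every $s\geq1$ there exist a $\tau$-rigid module $X$, quotients*
$$X\twoheadrightarrow C_1\twoheadrightarrow\cdots\twoheadrightarrow C_s,$$
*and pairwise non-isomorphic bricks $B_1,\dots,B_s\in\operatorname{Fac}X$ such that the matrix $\big(e(C_i,B_j)\big)$ has rank at least $s-1$.*

### 1.3. The method

We approach the given vector $\theta$ from below by rational rigid vectors. Tilting theory identifies the numerical torsion class of each of them with the torsion class of a silting complex. Such a torsion class determines a rational quadratic form, defined on the smallest rational subspace containing $\theta$ and nonnegative near $\theta$.

If this form vanished at $\theta$, then $\theta$ would lie in its radical, which is a rational subspace. This step is modelled on the familiar argument for semidefinite Tits forms, and here it would force $\theta$ to be rigid. It follows that the torsion classes cut nearby $\tau$-rigid modules into arbitrarily many nonzero layers. Choosing a brick in each layer gives Theorem 2.

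Measuring syzygies by their rank in a split Grothendieck group is an idea of Igusa and Todorov [IT].

### 1.4. What remains open

The assumption of Theorem 1 is used only to bound the rank of the matrices in Theorem 2. I do not know how to remove it. The results are therefore a partial solution of the two conjectures, together with a necessary condition on any counterexample (Corollary 4.2).

### 1.5. Outline

In §2 we compute the dimension vectors of torsion-free quotients of $\tau$-rigid modules. In §3 we study them near a non-rigid vector and prove Theorem 2. Theorem 1 is deduced in §4.

## 2. Presilting complexes and torsion classes

In this section, we fix notation and show that torsion-free quotients of $\tau$-rigid modules have dimension vectors which are piecewise linear in the g-vector.

### 2.1. Recollections

A *two-term complex* is a complex $P=(P^{-1}\to P^0)$ of finitely generated projective modules. Its class is $[P]=[P^0]-[P^{-1}]\in V$. Morphisms between complexes are taken in the derived category.

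We identify $V$ with the dual of $K_0(\operatorname{mod}A)\otimes\mathbb R$ through the Euler pairing. For a module $M$, we then have
$$[P](M)=\hom(H^0P,M)-\hom(P,M[1]).\tag{2.1}$$
We write $\eta<\eta'$ if $\eta(S)<\eta'(S)$ for every simple module $S$.

The functor $\operatorname{Hom}(P,-[1])$ on $\operatorname{mod}A$ is the cokernel of $\operatorname{Hom}(P^0,-)\to\operatorname{Hom}(P^{-1},-)$. It is right exact, so
$$\mathcal T(P)=\{M\mid\operatorname{Hom}(P,M[1])=0\}$$
is a torsion class. For another two-term complex $P'$, we have
$$\operatorname{Hom}(P,P'[1])\simeq\operatorname{Hom}(P,(H^0P')[1]).\tag{2.2}$$
Let $\nu$ be the Nakayama functor and put $Y(P)=\ker(\nu P^{-1}\to\nu P^0)$. Dualizing the cokernel above gives
$$\hom(P,M[1])=\hom(M,Y(P)).\tag{2.3}$$

The complex $P$ is *presilting* if $\operatorname{Hom}(P,P[1])=0$. In this case $H^0P$ is $\tau$-rigid, and $\operatorname{Fac}H^0P\subseteq\mathcal T(P)$ by (2.2). Here $\operatorname{Fac}X$ denotes the class of quotients of finite direct sums of copies of $X$. A presilting complex is *silting* if it has $r$ non-isomorphic indecomposable summands.

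We use the following facts from [AIR, §§2, 3 and 5].

* **(S1)** The classes of the indecomposable summands of a basic two-term silting complex form a basis of $K_0(\operatorname{proj}A)$.
* **(S2)** If $U$ is two-term silting and $P\oplus U$ is two-term presilting, then $P\in\operatorname{add}U$.
* **(S3)** Every two-term presilting complex $P$ has a Bongartz completion. This is a basic two-term silting complex $U$ with $P\in\operatorname{add}U$ and $\mathcal T(P)=\mathcal T(U)=\operatorname{Fac}H^0U$.

A vector is rigid exactly when it is a nonnegative combination of the classes of the summands of a two-term silting complex. By (S1), a rational vector is rigid if and only if some positive multiple of it is the class of a two-term presilting complex.

### 2.2. Numerical description

For a module $N$ and $\eta\in V$, set
$$h_N(\eta)=\max_{N'\subseteq N}\eta(N').$$
This is the maximum of finitely many integral linear forms. It is the tropical F-polynomial of Fei [Fe].

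The next lemma is known (see [Fe] and [As]). We include the short proof.

**Lemma 2.1.** *Let $P$ be a two-term presilting complex, and put $X=H^0P$ and $\eta=[P]$. For every module $N$:*

1. *$\hom(X,N)=h_N(\eta)$. If $N\in\operatorname{Fac}X$, then $\hom(X,N)=\eta(N)$.*
2. *$N\in\mathcal T(P)$ if and only if $\eta(N'')\geq0$ for every quotient $N''$ of $N$.*
3. *If $\eta(N'')>0$ for every nonzero quotient $N''$ of $N$, then $N\in\operatorname{Fac}X$.*

*Proof.* For $N'\subseteq N$, formula (2.1) gives
$$\eta(N')\leq\hom(X,N')\leq\hom(X,N).$$
Let $N_0\subseteq N$ be the sum of the images of all maps $X\to N$. Since $N_0\in\operatorname{Fac}X\subseteq\mathcal T(P)$, both inequalities are equalities for $N'=N_0$. This proves (1).

By (1) and (2.1),
$$\hom(P,N[1])=\max_{N'\subseteq N}\big(-\eta(N/N')\big),$$
which proves (2). Finally, $\eta(N/N_0)=\eta(N)-h_N(\eta)\leq0$. Under the assumption of (3), this forces $N=N_0$. ∎

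**Corollary 2.2.** *Let $P,P'$ be two-term presilting complexes whose classes are positive multiples of $\eta,\eta'$, respectively. If $\eta'<\eta$, then*
$$\mathcal T(P')\subseteq\operatorname{Fac}H^0P\subseteq\mathcal T(P).$$

*Proof.* If $N\in\mathcal T(P')$ and $N''$ is a nonzero quotient of $N$, then $\eta(N'')>\eta'(N'')\geq0$. Apply Lemma 2.1(3). ∎

### 2.3. Torsion-free quotients

Let $U=U_1\oplus\cdots\oplus U_r$ be a basic two-term silting complex. For a module $M$, let $t_UM$ be its largest submodule belonging to $\mathcal T(U)$.

**Definition 2.3.** Let $c_U\colon V\to K_0(\operatorname{mod}A)\otimes\mathbb R$ be the map determined by
$$[U_i]\big(c_U(\eta)\big)=-h_{Y(U_i)}(\eta),\qquad 1\leq i\leq r.$$

This map is well defined by (S1). It is continuous and commutes with multiplication by positive scalars.

**Proposition 2.4.** *Let $P$ be a two-term presilting complex and let $X=H^0P$. The dimension vector of $X/t_UX$ is $c_U([P])$.*

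*Proof.* Put $C=X/t_UX$. Since $H^0U_i\in\mathcal T(U)$ and $C$ is torsion-free, we have $\operatorname{Hom}(H^0U_i,C)=0$. The right exact functor $\operatorname{Hom}(U_i,-[1])$ vanishes on $t_UX$, so it takes isomorphic values on $X$ and $C$.

Using (2.1), (2.3) and Lemma 2.1(1), we obtain
$$[U_i](C)=-\hom(U_i,X[1])=-\hom(X,Y(U_i))=-h_{Y(U_i)}([P]).\qquad∎$$

## 3. Torsion filtrations near a non-rigid vector

In this section, we prove Theorem 2. Fix a non-rigid vector $\theta$ and an open neighbourhood $\mathcal O\subseteq V$ of $\theta$ in which every rational vector is rigid.

### 3.1. Approximation from below

Choose rational vectors $\eta_n\in\mathcal O$ such that
$$\eta_0<\eta_1<\eta_2<\cdots<\theta,\qquad \eta_n\longrightarrow\theta.$$
Let $P_n$ be a two-term presilting complex whose class is a positive multiple of $\eta_n$, and let $U^{(n)}$ be its Bongartz completion. Write
$$\mathcal T_n=\mathcal T(P_n)=\mathcal T(U^{(n)}),\qquad t_n=t_{U^{(n)}},\qquad c_n=c_{U^{(n)}}.$$
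Corollary 2.2 gives $\mathcal T_0\subseteq\mathcal T_1\subseteq\cdots$.

Let $W\subseteq V$ be the smallest linear subspace defined over $\mathbb Q$ which contains $\theta$. Rational vectors are dense in $W$.

**Lemma 3.1.** *For each $n$, the map $c_n$ agrees on a neighbourhood of $\theta$ in $W$ with a linear map*
$$\gamma_n\colon W\longrightarrow K_0(\operatorname{mod}A)\otimes\mathbb R$$
*defined over $\mathbb Q$.*

*Proof.* Each function $h_N$ is a maximum of finitely many integral linear forms. Near $\theta$, only the forms attaining the maximum at $\theta$ matter. Any two of these agree on a rational subspace containing $\theta$, hence on $W$. Thus $h_N|_W$ agrees near $\theta$ with a single integral form. Now apply Definition 2.3. ∎

Choose decreasing open neighbourhoods $W_n$ of $\theta$ in $W\cap\mathcal O$ such that $c_n=\gamma_n$ on $W_n$ and $\eta_n<\eta$ for all $\eta\in W_n$.

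For a rational vector $\eta\in W_0$, choose a two-term presilting complex $P_\eta$ with $[P_\eta]=a_\eta\eta$, where $a_\eta>0$. Put $X_\eta=H^0P_\eta$. If $\eta\in W_n$, Corollary 2.2 and Proposition 2.4 give
$$\mathcal T_n\subseteq\operatorname{Fac}X_\eta,\qquad \underline{\dim}\,(X_\eta/t_nX_\eta)=a_\eta\gamma_n(\eta).\tag{3.1}$$

**Lemma 3.2.** *For every $\eta\in W_n$, we have*
$$\eta_n\big(\gamma_n(\eta)\big)\leq0\leq\eta\big(\gamma_n(\eta)\big).$$
*If $\eta$ is rational and $\eta(\gamma_n(\eta))=0$, then $X_\eta\in\mathcal T_n$.*

*Proof.* By continuity, it suffices to consider rational $\eta$. Put $C=X_\eta/t_nX_\eta$.

Since $H^0P_n\in\mathcal T_n$, we have $\operatorname{Hom}(H^0P_n,C)=0$. Formula (2.1) gives $\eta_n(C)\leq0$, which is the first inequality.

Since $C$ is a quotient of $X_\eta$, Lemma 2.1(1) and (3.1) give
$$a_\eta^2\,\eta\big(\gamma_n(\eta)\big)=\hom(X_\eta,C).$$
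The right-hand side is nonnegative, and it vanishes only if $C=0$. ∎

### 3.2. The filtration does not stabilize

**Proposition 3.3.** *There are infinitely many $n\geq1$ such that $\gamma_n(\theta)\neq\gamma_{n-1}(\theta)$.*

*Proof.* Suppose instead that $\gamma_n(\theta)=\gamma_m(\theta)$ for all $n\geq m$. Lemma 3.2 gives $\eta_n(\gamma_m(\theta))\leq0$ for these $n$. Passing to the limit, we get
$$\theta\big(\gamma_m(\theta)\big)\leq0.\tag{3.2}$$

Consider the quadratic form
$$q(\eta)=\eta\big(\gamma_m(\eta)\big)$$
on $W$. It is defined over $\mathbb Q$ by Lemma 3.1 and nonnegative on $W_m$ by Lemma 3.2. By (3.2), it has a local minimum at $\theta$. Its differential vanishes there, so $\theta$ belongs to the radical of the associated symmetric bilinear form. This radical is a rational subspace of $W$. The minimality of $W$ implies that $q=0$.

Now let $\eta\in W_m$ be rational. Lemma 3.2 shows that $X_\eta\in\mathcal T(U^{(m)})$. Hence, by (2.2),
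$$\operatorname{Hom}(U^{(m)},P_\eta[1])=0.$$
On the other hand, (3.1) gives $H^0U^{(m)}\in\mathcal T_m\subseteq\mathcal T(P_\eta)$. Hence
$$\operatorname{Hom}(P_\eta,U^{(m)}[1])=0.$$
Thus $P_\eta\oplus U^{(m)}$ is presilting, and $P_\eta\in\operatorname{add}U^{(m)}$ by (S2).

Every rational vector of $W_m$ therefore lies in the closed cone spanned by the summands of $U^{(m)}$. By density, so does $\theta$. This contradicts the assumption that $\theta$ is non-rigid. ∎

### 3.3. Proof of Theorem 2

Fix $s\geq1$. By Proposition 3.3, there are indices $1\leq n_1<\cdots<n_s$ with $\gamma_{n_j}(\theta)\neq\gamma_{n_j-1}(\theta)$. Choose a rational vector $\eta\in W_{n_s}$ so close to $\theta$ that
$$\gamma_{n_j}(\eta)\neq\gamma_{n_j-1}(\eta),\qquad 1\leq j\leq s.$$
Set
$$X=X_\eta,\qquad K_j=t_{n_j}X,\qquad C_j=X/K_j,\qquad L_j=K_j/t_{n_j-1}X.$$
The submodules $K_j$ increase with $j$, so the $C_j$ form a chain of quotients of $X$.

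By (3.1), each $L_j$ is nonzero. It belongs to $\mathcal T_{n_j}$. It is also torsion-free with respect to $\mathcal T_{n_j-1}$, because it is a submodule of $X/t_{n_j-1}X$.

Let $B_j$ be the image of a nonzero endomorphism of $L_j$ of minimal rank. If $f$ is a nonzero endomorphism of $B_j$, then
$$L_j\twoheadrightarrow B_j\xrightarrow{\,f\,}B_j\hookrightarrow L_j$$
is nonzero, so $f$ is invertible by minimality. Thus $\operatorname{End}(B_j)$ is a division algebra over $k$, and $B_j$ is a brick.

As a quotient of $L_j$, the brick $B_j$ belongs to $\mathcal T_{n_j}\subseteq\operatorname{Fac}X$, and $\operatorname{Hom}(K_j,B_j)\neq0$. As a submodule of $L_j$, it receives no nonzero map from a module in $\mathcal T_{n_j-1}$. Therefore
$$\hom(K_i,B_j)=0\quad(i<j),\qquad \hom(K_j,B_j)>0.$$
It follows that the $B_j$ are pairwise non-isomorphic and that the triangular matrix $\big(\hom(K_i,B_j)\big)$ has rank $s$.

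The space $\operatorname{Ext}^1(X,B_j)$ embeds in $\operatorname{Hom}(P_\eta,B_j[1])$, which vanishes because $B_j\in\operatorname{Fac}X$. We obtain an exact sequence
$$0\to\operatorname{Hom}(C_i,B_j)\to\operatorname{Hom}(X,B_j)\to\operatorname{Hom}(K_i,B_j)\to\operatorname{Ext}^1(C_i,B_j)\to0.$$
Consequently,
$$e(C_i,B_j)=\hom(K_i,B_j)-\hom(X,B_j).$$
The last term is independent of $i$, so it forms a matrix of rank at most one. Hence $\big(e(C_i,B_j)\big)$ has rank at least $s-1$. ∎

## 4. Syzygies and the two conjectures

In this section, we bound the rank of the matrices in Theorem 2 and deduce the main result.

**Lemma 4.1.** *Let $C_1,\dots,C_s$ and $B_1,\dots,B_s$ be modules. If the classes of the modules $\Omega^{-1}B_j$ span a subgroup of rank $d$ in $K_0^\oplus(A)$, then*
$$\operatorname{rank}\big(e(C_i,B_j)\big)\leq d+r.$$

*Proof.* Let $I_j$ be the injective envelope of $B_j$. Applying $\operatorname{Hom}(C_i,-)$ to
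$$0\to B_j\to I_j\to\Omega^{-1}B_j\to0$$
gives
$$e(C_i,B_j)=\hom(C_i,\Omega^{-1}B_j)-\hom(C_i,I_j).$$
The assignment $N\mapsto(\hom(C_i,N))_i$ defines a homomorphism $K_0^\oplus(A)\to\mathbb Z^s$. The $j$-th column of the matrix is the image of $[\Omega^{-1}B_j]-[I_j]$. Since there are $r$ indecomposable injective modules, these classes span a subgroup of rank at most $d+r$. ∎

*Proof of Theorem 1.* Suppose first that the cosyzygies of bricks span a subgroup of finite rank $d$. If (1) failed, Theorem 2 with $s=d+r+2$ would contradict Lemma 4.1.

For syzygies, apply this case to $A^{\mathrm{op}}$. Vector space duality preserves bricks and exchanges syzygies with cosyzygies. The duality $P\mapsto\operatorname{Hom}_A(P,A)[1]$ preserves two-term presilting complexes. It therefore identifies the g-vector fans of $A$ and $A^{\mathrm{op}}$ by an integral linear isomorphism. Thus (1) holds for $A$ if and only if it holds for $A^{\mathrm{op}}$.

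For (2), suppose that $A$ is brick-infinite. By [DIJ] and [As, Theorem 4.7], it has a non-rigid vector. By (1), it has a non-rigid rational vector, which proves Demonet's conjecture for $A$. In particular $A$ is E-infinite, so [MP2] provides infinitely many bricks of the same dimension. ∎

A brick over a quotient of $A$ is also a brick over $A$. This gives the following statement about arbitrary algebras.

**Corollary 4.2.** *Let $A$ be brick-infinite. At least one of the following holds.*

1. *$A$ has infinitely many non-isomorphic bricks of the same dimension.*
2. *Over every brick-infinite quotient $A'$ of $A$, the syzygies of bricks span a subgroup of infinite rank in $K_0^\oplus(A')$, and so do their cosyzygies.*

*Proof.* If (2) fails for some $A'$, Theorem 1 gives infinitely many $A'$-bricks of one dimension. These are $A$-bricks, so (1) holds. ∎

**Remark 4.3.** The assumption of Theorem 1 holds if almost all bricks have projective dimension at most one, or if almost all have injective dimension at most one. It also holds if only finitely many indecomposable modules embed in projective modules. Unlike this last condition, it imposes nothing on the syzygies of modules which are not bricks.
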